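\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\unit}{\mathbb I}
\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caH}{\mathcal H}
\newcommand{\caK}{\mathcal K}
\newcommand{\caM}{\mathcal M}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\vp}{\varsigma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ainn}{AInn}

\title{A short proof of Ogata's classification of pure split states
with on-site finite group symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogata proved that a second cohomology class classifies the pure split states of a
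quantum spin chain with an on-site finite group symmetry, up to quasi-equivalence and
symmetric asymptotically inner automorphisms of the two half chains.
We give a short self-contained proof. It works with intertwiners of representations in
place of states, and its only approximation tool is the Kaplansky density theorem.
It also shows that the automorphism of each half chain can be taken to consist of two
layers of symmetric unitaries, each layer supported on disjoint finite intervals.
\end{abstract}

\section{Introduction}
By a theorem of Powers \cite{powers}, any two pure states of a UHF algebra are related by
an automorphism. This was extended in \cite{brat}, \cite{fkk}, \cite{kos}, eventually to
all separable simple $C^*$-algebras and with asymptotically inner automorphisms.
Ogata \cite{ogata} solved the corresponding problem for pure split states of a spin chain
with an on-site action of a finite group $G$. There the automorphisms must respect both
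the symmetry and the division of the chain into two halves, and the only obstruction is a
class in $H^2(G,\bbT)$.

The proof in \cite{ogata} adapts the method of \cite{fkk}, \cite{kos} to a matrix algebra
over a twisted crossed product. It uses the simplicity of that algebra, excision of pure
states, Glimm's lemma, a quantitative Kadison transitivity theorem, and an induction with
summable errors. The recent equivariant homogeneity result of Mazhar and Shapiro
\cite[Lemma 4.6]{ms}, for invariant pure states of outer actions, also follows the method
of \cite{kos}. The classifications by $H^2(G,\bbT)$ in \cite{ksy}, \cite{cdj} concern a
different problem: they treat invertible or short-range entangled states, up to ancillas
and locally generated automorphisms.

In this paper we prove Ogata's theorem without any of the tools just listed.
We rely only on textbook material, collected in Appendix \ref{facts}.

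\subsection{Setting}
Fix an integer $d\ge2$, a finite group $G$ with identity $e$, and a unitary representation
$U$ of $G$ on $\bbC^d$. As in \cite{ogata}, we assume
\begin{align}\label{nonscalar}
U(g)\notin\bbC\unit\quad\text{for } g\ne e.
\end{align}
For $\Gamma\subset\bbZ$, let $\caA_\Gamma$ be the $C^*$-algebra
$\bigotimes_{z\in\Gamma}\mathrm M_d$, with $\caA_\emptyset=\bbC\unit$.
An element of $\caA_\Gamma$ is \emph{local} if it lies in $\caA_I$ for a finite
$I\subset\Gamma$. Intervals of sites are intervals in $\bbZ$. We put
\begin{align*}
\caA_L=\caA_{(-\infty,-1]},\qquad \caA_R=\caA_{[0,\infty)},\qquad
\caA=\caA_{\bbZ}=\caA_L\otimes\caA_R .
\end{align*}
The group acts on every $\caA_\Gamma$ by $\tau_g=\bigotimes_{z\in\Gamma}\Ad U(g)$, and
$\caA_\Gamma^G$ denotes the fixed point algebra.

\subsection{Projective representations of $G$}
A \emph{$\sigma$-representation} of $G$ is a family of unitaries $u(g)$ on a Hilbert space
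with $u(e)=\unit$ and $u(g)u(h)=\sigma(g,h)u(gh)$. Here $\sigma:G\times G\to\bbT$ is a
normalized $2$-cocycle. If $b:G\to\bbT$ and $b(e)=1$, then $b(g)u(g)$ has the cocycle
$\sigma(g,h)b(g)b(h)b(gh)^{-1}$. The cocycles obtained in this way make up the class
$[\sigma]\in H^2(G,\bbT)$.

We write $v\cong v'$ for unitary equivalence, and $v\prec v'$ if $v$ is equivalent to a
subrepresentation of $v'$. Since $G$ is finite, every $\sigma$-representation is a direct
sum of finite dimensional irreducible ones. Comparing multiplicities, we see that
\begin{align}\label{sb}
v\prec v'\ \text{ and }\ v'\prec v\quad\Longrightarrow\quad v\cong v'.
\end{align}

An \emph{irreducible covariant representation} of $\caA_\Gamma$ with cocycle $\sigma$ is a
triple $(\caH,\pi,u)$, where $\pi$ is an irreducible representation of $\caA_\Gamma$ on
$\caH$ and $u$ is a $\sigma$-representation on $\caH$ with
\begin{align*}
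\Ad u(g)\circ\pi=\pi\circ\tau_g,\qquad g\in G.
\end{align*}
By irreducibility this relation fixes each $u(g)$ up to a phase. Hence $[\sigma]$ depends
only on the unitary equivalence class of $\pi$.

\subsection{The split property and the cohomology class}
\begin{defn}
A pure state $\omega$ on $\caA$ is \emph{split} if the GNS representation of
$\omega|_{\caA_R}$ generates a type I factor. The set of $\tau$-invariant pure split states
is denoted by $SPG(\caA)$.
\end{defn}
The next lemma is the usual construction of the invariant \cite{matsui}, \cite{ogata}.
\begin{lem}\label{split}
Let $\omega\in SPG(\caA)$ have GNS triple $(\caH,\pi,\Omega)$. There are a cocycle $\sigma$
and irreducible covariant representations $(\caH_L,\pi_L,u_L)$ of $\caA_L$ and
$(\caH_R,\pi_R,u_R)$ of $\caA_R$, with cocycles $\bar\sigma$ and $\sigma$ respectively,
such that $\pi\cong\pi_L\otimes\pi_R$. Moreover, $\pi_R$ is quasi-equivalent to the GNS
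representation of $\omega|_{\caA_R}$.
\end{lem}
\begin{proof}
The center of $\caM=\pi(\caA_R)''$ commutes with $\pi(\caA)$, so $\caM$ is a factor.
The GNS representation of $\omega|_{\caA_R}$ is a subrepresentation of $\pi|_{\caA_R}$,
and hence is quasi-equivalent to it. Thus $\caM$ is of type I, and we may write
$\caH=\caH_L\otimes\caH_R$ with $\caM=\unit\otimes\caB(\caH_R)$. As
$\pi(\caA_L)\subset\caM'$, we get $\pi=\pi_L\otimes\pi_R$. Both factors are irreducible
because $\pi$ is, and $\pi|_{\caA_R}$ is a multiple of $\pi_R$.

The formula $V(g)\pi(a)\Omega=\pi(\tau_g(a))\Omega$ defines a unitary representation $V$
of $G$ implementing $\tau$. The automorphism $\Ad V(g)$ preserves $\caM$, so it agrees on
$\caM$ with $\Ad(\unit\otimes u_R(g))$ for some unitary $u_R(g)$. We take $u_R(e)=\unit$.
Then $(\unit\otimes u_R(g))^*V(g)\in\caM'$, that is, $V(g)=u_L(g)\otimes u_R(g)$.
The unitaries $u_L(g)$ and $u_R(g)$ implement $\tau_g$ in $\pi_L$ and $\pi_R$, so by
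irreducibility they form projective representations. The product of their cocycles is the
cocycle of $V$, which is $1$.
\end{proof}
\begin{defn}
With $\sigma$ as in Lemma \ref{split}, set $c_{\omega,R}=[\sigma]\in H^2(G,\bbT)$.
\end{defn}
The last statement of the lemma determines $\pi_R$ up to unitary equivalence. So
$c_{\omega,R}$ is well defined, and it is the class defined in \cite{ogata}.

\subsection{Main Theorem}
\begin{defn}
For $\vp=L,R$, let $\ainn^G(\caA_\vp)$ consist of the automorphisms $\Xi$ of $\caA_\vp$ for
which there is a norm-continuous path of unitaries $w(t)\in\caA_\vp^G$, $t\ge0$, with
$w(0)=\unit$ and $\Xi(a)=\lim_{t\to\infty}\Ad w(t)(a)$ for all $a\in\caA_\vp$.
For $\omega_0,\omega_1\in SPG(\caA)$, the relation $\omega_0\sim_{{\rm split},\tau}\omega_1$
means that $\omega_1$ is quasi-equivalent to $\omega_0\circ(\Xi_L\otimes\Xi_R)$ for some
$\Xi_\vp\in\ainn^G(\caA_\vp)$, $\vp=L,R$.
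\end{defn}
\begin{thm}[Ogata \cite{ogata}]\label{main}
Two states $\omega_0,\omega_1\in SPG(\caA)$ satisfy
$\omega_0\sim_{{\rm split},\tau}\omega_1$ if and only if $c_{\omega_0,R}=c_{\omega_1,R}$.
\end{thm}

The work lies in comparing two irreducible covariant representations of $\caA_R$ with the
same cocycle. In section \ref{intertwiners} we find, for every $n$, a unitary $W_n$ which
intertwines the group and the first $n$ sites \emph{exactly}. For $m>n$, the unitary
$W_m^*W_n$ then commutes with the group and with the first $n$ sites. It is therefore a
strong limit of invariant local unitaries supported in $[n,\infty)$. In section
\ref{homogeneity} we use such unitaries, alternately on the two sides, to pass from one
$W_n$ to a later one while keeping a single matrix element away from zero. A weak cluster
point is a non-zero intertwiner, and Schur's lemma finishes the comparison.

The alternation between two sides is the familiar back-and-forth scheme of \cite{powers},
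\cite[Theorem 2.5]{fkk}. The use of unitaries commuting with a given matrix subalgebra is
also classical; see \cite[Lemma 3.4]{fkk}. The simplification here comes from running this
scheme on the exact intertwiners $W_n$. No approximate equality of states ever has to be
corrected, and no errors have to be summed.

\section{Intertwiners on finite intervals}\label{intertwiners}
Let $(\caH,\pi,u)$ be an irreducible covariant representation of $\caA_R$ with cocycle
$\sigma$, and let $n\ge0$. We can split off the first $n$ sites:
\begin{align}\label{tail}
\caH=(\bbC^d)^{\otimes n}\otimes\caH^{(n)},\qquad
\pi=\id\otimes\pi^{(n)},\qquad u=U^{\otimes n}\otimes u^{(n)}.
\end{align}
The first two identities hold because $\caA_{[0,n)}$ is a full matrix algebra commuting
with $\caA_{[n,\infty)}$. The third holds because $(U(g)^{\otimes n}\otimes\unit)^*u(g)$
commutes with $\pi(\caA_{[0,n)})$. It follows that $(\caH^{(n)},\pi^{(n)},u^{(n)})$ is an
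irreducible covariant representation of $\caA_{[n,\infty)}$, again with cocycle $\sigma$.
The space $\caH^{(n)}$ is separable, since $\pi^{(n)}$ is cyclic. It is infinite
dimensional, since we can go on splitting off sites.

\begin{lem}\label{exact}
Let $(\caH_j,\pi_j,u_j)$, $j=0,1$, be irreducible covariant representations of $\caA_R$
with the same cocycle $\sigma$. For every $n\ge0$ there is a unitary $W_n:\caH_0\to\caH_1$
such that
\begin{align*}
W_nu_0(g)=u_1(g)W_n,\qquad W_n\pi_0(a)=\pi_1(a)W_n,\qquad g\in G,\ a\in\caA_{[0,n)}.
\end{align*}
\end{lem}
\begin{proof}
By (\ref{tail}) it suffices to show $u_0^{(n)}\cong u_1^{(n)}$: if $T$ realizes this
equivalence, take $W_n=\unit\otimes T$. We use two classical properties of the left
regular representation $\lambda$ of $G$.

First, $\lambda\prec U^{\otimes l}$ for some $l$. Indeed, by (\ref{nonscalar}) the
eigenspaces of the $U(g)$, $g\ne e$, are finitely many proper subspaces of $\bbC^d$.
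A unit vector $\psi$ outside their union satisfies $|\langle\psi,U(g)\psi\rangle|<1$ for
$g\ne e$. So the Gram matrix of the vectors $(U(g)\psi)^{\otimes l}$, $g\in G$, tends to
the identity as $l\to\infty$. For large $l$ these vectors are linearly independent, and
they span a copy of $\lambda$.

Second, $\lambda\otimes v\cong\lambda\otimes v'$ for any two $\sigma$-representations
$v,v'$ on Hilbert spaces of the same dimension (Fell's absorption principle). Indeed,
identify the two spaces. Since the cocycles cancel, we have
$v'(hg)v(hg)^*=v'(h)v'(g)v(g)^*v(h)^*$. Hence the unitary
$\delta_g\otimes\zeta\mapsto\delta_g\otimes v'(g)v(g)^*\zeta$ is an intertwiner.

Splitting off $l$ more sites gives $u_0^{(n)}\cong U^{\otimes l}\otimes v$, where $v$ is a
$\sigma$-representation on a separable infinite dimensional space. As $\lambda$ contains
the trivial representation,
\begin{align*}
u_1^{(n)}\prec\lambda\otimes u_1^{(n)}\cong\lambda\otimes v
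\prec U^{\otimes l}\otimes v\cong u_0^{(n)}.
\end{align*}
The same holds with $0$ and $1$ exchanged, and (\ref{sb}) completes the proof.
\end{proof}
\begin{rem}
The equivalence $u_0^{(n)}\cong u_1^{(n)}$ also follows from Ogata's observation that
every irreducible $\sigma$-representation occurs with infinite multiplicity
\cite[Theorem 2.4]{ogata}, which is proved there with characters.
\end{rem}

\section{Homogeneity}\label{homogeneity}
\begin{defn}\label{layer}
Let $\vp=L,R$. A \emph{layer} on $\caA_\vp$ is an automorphism of the form
$\bigotimes_{m\ge0}\Ad e^{ih_m}$, where $h_m\in\caA_{I_m}^G$ is self-adjoint and
$I_0,I_1,\dots$ are pairwise disjoint finite intervals in the half chain.
\end{defn}
Only finitely many factors act non-trivially on a given local element. So a layer is well
defined and maps local elements to local elements. Its inverse is the layer given by the
$-h_m$. This section is devoted to the following statement.

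\begin{prop}\label{homog}
Let $\vp=L,R$, and let $(\caH_j,\pi_j,u_j)$, $j=0,1$, be irreducible covariant
representations of $\caA_\vp$ with the same cocycle. Then $\pi_1\cong\pi_0\circ\Xi$ for
some $\Xi\in\ainn^G(\caA_\vp)$ which is a composition of two layers.
\end{prop}

We need one approximation lemma. Its proof is the standard combination of Kaplansky
density and averaging, which is also used in \cite[Lemmas 4.4 and 4.10]{ogata}.

\begin{lem}\label{dense}
Let $(\caH,\pi,u)$ be an irreducible covariant representation of $\caA_R$, and let $X$ be
a unitary on $\caH$ commuting with $u(G)$ and $\pi(\caA_{[0,n)})$. Then $X$ is a strong
limit of unitaries $\pi(e^{ih})$ with $h\in\caA_{[n,\infty)}^G$ local and self-adjoint.
\end{lem}
\begin{proof}
By Borel functional calculus, $X=e^{iY}$ with $Y$ bounded, self-adjoint, and commuting
with $u(G)$ and $\pi(\caA_{[0,n)})$. By (\ref{tail}) and the irreducibility of
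$\pi^{(n)}$, we have $\pi(\caA_{[0,n)})'=\pi(\caA_{[n,\infty)})''$. So the Kaplansky
density theorem gives local self-adjoint elements $a_\nu\in\caA_{[n,\infty)}$ such that
$\pi(a_\nu)$ is a bounded net converging strongly to $Y$. The averages
$h_\nu=|G|^{-1}\sum_g\tau_g(a_\nu)$ are local self-adjoint elements of
$\caA_{[n,\infty)}^G$, and
\begin{align*}
\pi(h_\nu)=\frac1{|G|}\sum_{g\in G}u(g)\pi(a_\nu)u(g)^*\longrightarrow Y
\end{align*}
strongly. This net is bounded, so the exponential series gives $\pi(e^{ih_\nu})\to X$
strongly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{homog}]
The reflection $z\mapsto-1-z$ identifies $\caA_L$ with $\caA_R$ and commutes with $\tau$,
so we may assume $\vp=R$. Fix unitaries $W_n$ as in Lemma \ref{exact} and a unit vector
$\xi\in\caH_0$. Put $\eta=W_0\xi$.

\emph{Step 1: the construction.}
We choose integers $0=n_0<n_1<\cdots$ and self-adjoint elements
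$h_k\in\caA^G_{[n_k,n_{k+2})}$, $k\ge0$, such that the unitaries
\begin{align*}
x_k=\prod_{\substack{0\le m<k\\ m\text{ even}}}e^{ih_m},\qquad
y_k=\prod_{\substack{0\le m<k\\ m\text{ odd}}}e^{ih_m},\qquad
S_k=\pi_1(y_k)\,W_{n_k}\,\pi_0(x_k)^*
\end{align*}
satisfy
\begin{align}\label{open}
|\langle\eta,S_k\xi\rangle|>\tfrac12
\end{align}
for all $k$. The factors in each product have disjoint supports, so their order does not
matter.

Start with $n_0=0$ and $n_1=1$. Then $S_0=W_0$ satisfies (\ref{open}). Suppose that
$n_0,\dots,n_{k+1}$ and $h_0,\dots,h_{k-1}$ have been chosen and that $S_k$ satisfies
(\ref{open}). Write $W=W_{n_k}$ and $W'=W_{n_{k+1}}$. In terms of the element $h_k$ still
to be chosen,
\begin{align*}
S_{k+1}=
\begin{cases}
\pi_1(y_k)\;W'\,\pi_0(e^{-ih_k})\;\pi_0(x_k)^*,& k\text{ even},\\[2pt]
\pi_1(y_k)\;\pi_1(e^{ih_k})\,W'\;\pi_0(x_k)^*,& k\text{ odd}.
\end{cases}
\end{align*}
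The right hand side becomes exactly $S_k$ if the factor containing $h_k$ is replaced by
\begin{align*}
X=W'^*W\quad(k\text{ even}),\qquad X=WW'^*\quad(k\text{ odd}).
\end{align*}
Both $W$ and $W'$ intertwine $G$ and $\caA_{[0,n_k)}$. Hence $X$ commutes with $u_j(G)$
and $\pi_j(\caA_{[0,n_k)})$, where $j=0$ for even $k$ and $j=1$ for odd $k$.
By Lemma \ref{dense}, a suitable local self-adjoint $h_k\in\caA^G_{[n_k,\infty)}$ makes
$\langle\eta,S_{k+1}\xi\rangle$ as close to $\langle\eta,S_k\xi\rangle$ as we like.
Since (\ref{open}) is strict, we can choose $h_k$ so that $S_{k+1}$ satisfies it too.
Finally, take $n_{k+2}>n_{k+1}$ so large that $h_k\in\caA_{[n_k,n_{k+2})}$.
This completes the induction.

\emph{Step 2: the limit.}
Define the layers
\begin{align*}
\alpha=\bigotimes_{k\text{ even}}\Ad e^{ih_k},\qquad
\beta=\bigotimes_{k\text{ odd}}\Ad e^{ih_k}.
\end{align*}
Let $a\in\caA_R$ be local. For all large $k$ we have $a\in\caA_{[0,n_k)}$,
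$\alpha(a)=x_kax_k^*$ and $\beta(a)=y_kay_k^*$, and therefore
\begin{align}\label{intertwine}
S_k\,\pi_0(\alpha(a))=\pi_1(\beta(a))\,S_k .
\end{align}
Let $S$ be a cluster point of $(S_k)$ in the weak operator topology. Then $S$ satisfies
(\ref{intertwine}) for all local $a$, and so for all $a\in\caA_R$. By (\ref{open}),
$S\neq0$. As $\pi_0\circ\alpha$ and $\pi_1\circ\beta$ are irreducible, Schur's lemma shows
that they are unitarily equivalent. Thus $\pi_1\cong\pi_0\circ\Xi$ with
$\Xi=\alpha\circ\beta^{-1}$.

\emph{Step 3: the path.}
For each integer $m\ge0$ and $0\le s\le1$, put
\begin{align*}
x(m+s)=x_{2m}\,e^{ish_{2m}},\qquad y(m+s)=y_{2m}\,e^{ish_{2m+1}}.
\end{align*}
Then $w(t)=x(t)y(t)^*$, $t\ge0$, is a norm-continuous path of unitaries in $\caA_R^G$ with
$w(0)=\unit$. If $a$ is local, then $\Ad y(t)^*(a)=\beta^{-1}(a)$ for all large $t$. This
element is again local, so $\Ad w(t)(a)=\alpha(\beta^{-1}(a))$ for all large $t$.
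By density, $\Ad w(t)(a)\to\Xi(a)$ for every $a\in\caA_R$. Hence $\Xi\in\ainn^G(\caA_R)$.
\end{proof}

\section{Proof of the Main Theorem}
For $j=0,1$ and $\vp=L,R$, let $(\caH_{j,\vp},\pi_{j,\vp},u_{j,\vp})$ and $\sigma_j$ be
given by Lemma \ref{split} for $\omega_j$. For automorphisms $\Xi_\vp$ of $\caA_\vp$, the
pure states $\omega_1$ and $\omega_0\circ(\Xi_L\otimes\Xi_R)$ are quasi-equivalent exactly
when their GNS representations are unitarily equivalent, that is, when
\begin{align}\label{gns}
\pi_{1,L}\otimes\pi_{1,R}\cong(\pi_{0,L}\circ\Xi_L)\otimes(\pi_{0,R}\circ\Xi_R).
\end{align}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main}]
Assume $[\sigma_0]=[\sigma_1]$. Multiplying $u_{1,R}(g)$ by suitable phases $b(g)$, and
$u_{1,L}(g)$ by $\overline{b(g)}$, we can arrange that both right cocycles equal
$\sigma_0$ and both left cocycles equal $\bar\sigma_0$. Proposition \ref{homog} gives
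$\Xi_\vp\in\ainn^G(\caA_\vp)$ with $\pi_{1,\vp}\cong\pi_{0,\vp}\circ\Xi_\vp$ for
$\vp=L,R$. Taking the tensor product yields (\ref{gns}).
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{main}]
Assume (\ref{gns}) with $\Xi_\vp\in\ainn^G(\caA_\vp)$. Restricted to $\caA_R$, the two
sides are multiples of the irreducible representations $\pi_{1,R}$ and
$\pi_{0,R}\circ\Xi_R$. Hence $\pi_{1,R}\cong\pi_{0,R}\circ\Xi_R$. As a limit of
conjugations by invariant unitaries, $\Xi_R$ commutes with $\tau$. So
$(\caH_{0,R},\pi_{0,R}\circ\Xi_R,u_{0,R})$ is an irreducible covariant representation with
cocycle $\sigma_0$. The cohomology class depends only on the equivalence class of the
representation of $\caA_R$, so $[\sigma_1]=[\sigma_0]$.
\end{proof}

\begin{rem}
The ``if'' part produces compositions of two layers, while the ``only if'' part uses only
that $\Xi_R$ commutes with $\tau$. So the relation $\sim_{{\rm split},\tau}$ is unchanged
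if $\ainn^G(\caA_\vp)$ is replaced by the smaller set of compositions of two layers, or by
the larger set of all automorphisms commuting with $\tau$. The proof gives no bound on the
lengths of the intervals in the layers.
\end{rem}

\appendix
\section{Basic notation and standard facts}\label{facts}
We write $\bbT$ for the unit circle, $\caB(\caH)$ for the bounded operators on $\caH$, a
prime for the commutant, and $\Ad v(a)=vav^*$. Besides the GNS construction and the
spectral theorem, we have used the following facts on operator algebras; see
\cite{takesaki}.
\begin{enumerate}
\item If $\caM$ is a type I factor on $\caH$, then $\caH\cong\caK_1\otimes\caK_2$ with
$\caM=\unit\otimes\caB(\caK_2)$ and $\caM'=\caB(\caK_1)\otimes\unit$. Every
$*$-automorphism of $\caB(\caK_2)$ is implemented by a unitary.
\item A factor representation is quasi-equivalent to each of its non-zero
subrepresentations and multiples. Quasi-equivalent irreducible representations are
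unitarily equivalent.
\item (Schur's lemma.) Two irreducible representations of a $C^*$-algebra which admit a
non-zero bounded intertwiner are unitarily equivalent.
\item (Kaplansky density theorem.) If $\mathcal D$ is a $*$-subalgebra of $\caB(\caH)$
containing $\unit$, then each self-adjoint element of $\mathcal D''$ is the strong limit
of a bounded net of self-adjoint elements of $\mathcal D$.
\item The set of contractions between two Hilbert spaces is compact in the weak operator
topology.
\end{enumerate}

\end{document}
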